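\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\corr}{corr}

\begin{document}
\title{A short proof that the sum-of-digits function has level of distribution $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s_q(n)$ be the base-$q$ digit sum of $n$, and let $b$ be coprime to $q-1$.
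Extending a theorem of Spiegelhofer (2020), Toumi (2025) showed that $s_q$ modulo $b$
has level of distribution $1$, with an explicit saving $x^{-\eta}$ for moduli up to
$x^{1-\varepsilon}$. We give a short proof whose only prerequisites are the
Cauchy--Schwarz inequality and Dirichlet's approximation theorem. It yields the larger
exponent $\eta=2^{-25/\varepsilon}b^{-2}q^{-5}$ for every $0<\varepsilon<1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a base $q\geq 2$. If the integer $n\geq 0$ has the digits
$n_0,n_1,\ldots\in\{0,\dots,q-1\}$, so that $n=\sum_i n_iq^i$, we put
\[
s_q(n)=\sum_{i\geq 0}n_i.
\]
Because $s_q(n)\equiv n \Mod{q-1}$, the residue of $s_q(n)$ modulo $b$ can be
equidistributed along all arithmetic progressions only if $(b,q-1)=1$. To measure this
equidistribution, let
\[
N_{y,z}(a,b;r,m)=\bigl|\{y\leq n<z\ :\ s_q(n)\equiv a\Mod b,\ n\equiv r\Mod m\}\bigr|.
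\]
The case of a fixed modulus $m$ goes back to Gelfond~\cite{Gel}.

\begin{thmx}[Gelfond, 1967/68]\label{Gelfond}
Suppose that $b,q\geq 2$ and $(b,q-1)=1$. There is an explicit $\lambda=\lambda(b,q)<1$
such that $N_{0,x}(a,b;r,m)=x/(bm)+O_{b,q,m}(x^{\lambda})$ for all $a$, $r$ and $m$.
\end{thmx}

Sieve methods call for moduli that grow with $x$, but they need the error only on
average over $m$. For given $x,q,a,b$ we therefore consider
\[
E(m)=\sup_{\substack{0\leq y<z\\ z-y\leq x}}\ \max_{r\geq 0}\
\Bigl|N_{y,z}(a,b;r,m)-\frac{z-y}{bm}\Bigr|.
\]

\subsection{Earlier results on the level of distribution}

For the Thue--Morse sequence, which is the case $q=b=2$, Fouvry and
Mauduit~\cite{FM1} reached the level of distribution $0.5924$. In~\cite{FM2} they
obtained a level that tends to $1$ as $q\to\infty$. M\"ullner and
Spiegelhofer~\cite{MSp} raised $0.5924$ to $2/3$, and Spiegelhofer~\cite{Spi} then
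reached the level $1$.

\begin{thmx}[Spiegelhofer, 2020]\label{Spiegelhofer}
If $q=b=2$, then each $\varepsilon>0$ admits an $\eta>0$ for which
$\sum_{m\leq x^{1-\varepsilon}}E(m)\ll_\varepsilon x^{1-\eta}$.
\end{thmx}

The main theorem of Toumi~\cite{Tou} covers all bases and makes the exponent explicit.

\begin{thmx}[Toumi, 2025]\label{Toumi}
Suppose that $0<\varepsilon<1$, $b,q\geq 2$ and $(b,q-1)=1$. Then
$\sum_{m\leq x^{1-\varepsilon}}E(m)\ll_{\varepsilon,b,q}x^{1-\eta}$ for some
$\eta=\eta(\varepsilon,b,q)>0$. When $\varepsilon<\frac23(1-\lambda)$, one may take
$\eta$ equal to
\[
\eta_{\mathrm T}=
\frac{\varepsilon^3\min\bigl(1/4,\,3\log_q P^-(q)\bigr)}{7200\cdot 8^{1/\varepsilon}A}\,
\exp(-5A/\varepsilon),
\qquad A=\log\frac{4q}{\varepsilon}+\frac{5b\log q}{\varepsilon},
\]
where $P^-(q)$ is the least prime factor of $q$.
\end{thmx}

Both proofs build on the method of Mauduit and Rivat~\cite{MR1,MR2}. They truncate the
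digit sum and then delete one block of digits after another by van der Corput's
inequality, with shifts supplied by Farey approximation. Discrepancy estimates control
the carries, and a divisibility lemma for Farey numerators turns what remains into a
Gowers norm. That norm is bounded through a recursion on a graph of carry patterns,
following Konieczny~\cite{Kon}.

Two recent papers extend this approach to several bases at once, again by a reduction
to Gowers norms. Jelinek~\cite{Jel} proves equidistribution along any single
progression whose modulus satisfies a Diophantine condition. M\"ullner and
Shubin~\cite[Theorems 1.2 and 1.4]{MSh} obtain the level $1$ for simultaneous digit
conditions and for intersections of automatic sets. Their statements are much more
general than Theorem~\ref{Toumi}, but leave the exponent unspecified. They also report
a preprint on Gelfond's problem for polynomials, which we have not seen.

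Our purpose is to prove Theorem~\ref{Toumi}, explicit exponent included, by a much
shorter argument.

\subsection{Notation}

\begin{itemize}
\item We write $\e(t)=\exp(2\pi it)$. The fractional part of $t$ is $\{t\}$, and its
distance to $\Z$ is $\|t\|$.
\item The symbol $\E$ denotes the average over a finite nonempty set.
\item An \emph{interval} is a finite set of consecutive nonnegative integers.
\item Implied constants without a subscript are absolute.
\item Given $\alpha\in\R$, we put
\[
f(n)=\e(\alpha s_q(n)),\qquad \beta=\|(q-1)\alpha\|,\qquad
c_k=\frac{\beta^2}{4^kk^2q^5}\quad(k\geq 1).
\]
If $P>1$ is a power of $q$, then $f(n)$ is the product of the values of $f$ at the
base-$P$ digits of $n$.
\item For a finite nonempty set $X$ and $F:X^k\to\C$, we put
\[
\corr(F)=\sup_{g_1,\dots,g_k}
\bigl|\E_{\uu\in X^k}F(\uu)g_1(\uu)\cdots g_k(\uu)\bigr|.
\]
Here $\uu=(u_1,\dots,u_k)$, and $g_j:X^k\to\C$ ranges over the functions with
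$|g_j|\leq 1$ that \emph{do not depend on $u_j$}.
\end{itemize}

\subsection{Main results}

\begin{thm}\label{main}
Suppose that $0<\varepsilon<1$, $b,q\geq 2$ and $(b,q-1)=1$, and put
\[
\eta=2^{-25/\varepsilon}\,b^{-2}q^{-5}.
\]
Then, for all $a\in\Z$ and $x\geq 1$, and with an absolute implied constant,
\[
\sum_{1\leq m\leq x^{1-\varepsilon}}E(m)\ll\frac{x^{1-\eta}}{\varepsilon\eta}.
\]
\end{thm}

We always have $\eta>\eta_{\mathrm T}$ (see Annexe~\ref{annexe}), so Theorem~\ref{main}
contains Theorem~\ref{Toumi}.

\begin{rem}
Toumi~\cite[Section 1.3]{Tou} asks how the constant depends on $\varepsilon$, and
whether $\varepsilon$ may be of order $1/\log\log x$. The choice
$\varepsilon=40/\log\log x$ gives $\eta\geq b^{-2}q^{-5}(\log x)^{-0.44}$. Hence, for
$x$ large in terms of $b$ and $q$,
\[
\sum_{m\leq x^{1-40/\log\log x}}E(m)\leq x\exp\bigl(-\sqrt{\log x}\bigr).
\]
\end{rem}

We deduce Theorem~\ref{main} from a bound for individual progressions. The average over
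$m$ serves only to discard the following moduli.

\begin{de}\label{defexc}
Let $P\geq 2$ be an integer. An integer $m\geq 1$ is \emph{$P$-exceptional} if there
are integers $j,p,d\geq 1$ with
\begin{equation}\label{exc}
d\leq P^2\qquad\text{and}\qquad 0<\Bigl|\frac{dm}{P^j}-p\Bigr|\leq P^{-5}.
\end{equation}
Otherwise $m$ is \emph{$P$-regular}.
\end{de}

\begin{thm}\label{pointwise}
Let $\alpha\in\R$, let $P>1$ be a power of $q$, and let $m$ be $P$-regular. Let $k$ be
the least integer with $P^k\geq mP^6$. Then, for all integers $r,N\geq 0$,
\[
\Bigl|\sum_{0\leq n<N}f(nm+r)\Bigr|\leq 7k\bigl(NP^{-c_k}+P^8\bigr).
\]
\end{thm}

To prove this, we split $nm+r$ into its $k$ lowest base-$P$ digits and a leading part
$Y$. We then replace $n$ by $n+h_1(u_1)+\dots+h_k(u_k)$. The shift $h_j(u)$ is chosen
so that, for most $n$, it adds exactly $u$ to $Y$ and leaves the $j$th digit unchanged.
The $j$th digit thus contributes a factor that does not depend on $u_j$, while the
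leading part contributes $f(Y+u_1+\dots+u_k)$. The cancellation comes from our last
theorem.

\begin{thm}\label{sumset}
Let $\alpha\in\R$, and let $k,P\geq 2$ be integers. There is a nonempty set
$U\subset\{0,\dots,P-1\}$ such that the functions
\[
F_Y:U^k\to\C,\qquad F_Y(\uu)=f(Y+u_1+\dots+u_k),
\]
satisfy, for every interval $I$,
\[
\sum_{Y\in I}\corr(F_Y)\leq 2|I|P^{-c_k}+P.
\]
\end{thm}

Several of the underlying ideas are borrowed. Spending one Diophantine shift and one
use of Cauchy--Schwarz on each block of digits is Spiegelhofer's idea~\cite{Spi}.
Shifts that produce a prescribed block of digits under a side condition occur in
Drmota and Spiegelhofer~\cite{DS} and in Jelinek~\cite{Jel}, and
Definition~\ref{defexc} is close to Jelinek's admissibility condition. A carry at a
single vertex of a cube is also the source of cancellation in~\cite{Kon,Tou}. Our proof
of Theorem~\ref{sumset} is modelled on the bound of Babai, Nisan and
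Szegedy~\cite{BNS} for the generalized inner product, as presented by Viola and
Wigderson~\cite{VW}.

Compared with~\cite{Spi,Tou}, the simplification comes from three changes.
\begin{enumerate}
\item We keep the whole leading part and choose a separate shift for each value of $u$.
This removes the truncation and the divisibility lemma. It also covers small moduli, so
that Theorem~\ref{Gelfond} is not needed.
\item We count carries by a telescoping sum. This removes all discrepancy estimates.
\item Since the values $u$ can be prescribed, we take them from a sparse set on which
$F_Y$ factors. One exact computation on $\{0,1\}^k$ then replaces the Gowers norm
estimate and its graph.
\end{enumerate}

Section~\ref{sectools} contains two general tools, and Section~\ref{secmoduli} two
lemmas on the moduli. Theorems~\ref{sumset}, \ref{pointwise} and~\ref{main} are proved,
in this order, in Sections~\ref{secsumset}, \ref{secpointwise} and~\ref{secmain}.

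\section{Tools}\label{sectools}

\subsection{Counting carries}

The next lemma takes the place of the carry propagation lemmas of~\cite{MR2,Spi}.

\begin{lemma}\label{carry}
Let $\theta,\gamma\in\R$, let $h\geq 0$ and $p$ be integers, and let $I$ be an interval.
Then
\[
\lfloor(n+h)\theta+\gamma\rfloor=\lfloor n\theta+\gamma\rfloor+p
\]
holds for all $n\in I$ with at most $|I|\,|h\theta-p|+h$ exceptions.
\end{lemma}

\begin{proof}
Put $x_n=n\theta+\gamma$ and $\delta=h\theta-p$. The difference of the two sides is
\[
D_n=\lfloor x_n+\delta\rfloor-\lfloor x_n\rfloor=\delta+\{x_n\}-\{x_{n+h}\}.
\]
By the first expression, the integers $D_n$ are all $\geq 0$ or all $\leq 0$. So at most
$|\sum_{n\in I}D_n|$ of them are nonzero. By the second expression, this sum telescopes
and differs from $|I|\delta$ by at most $h$.
\end{proof}

\subsection{The box norm}

Let $\mathcal C$ denote complex conjugation. The \emph{box norm} of $F:X^k\to\C$ is
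defined by
\begin{equation}\label{defbox}
\|F\|_\square^{2^k}=\E_{\uu^0,\uu^1\in X^k}\prod_{\omega\in\{0,1\}^k}
\mathcal C^{\omega_1+\dots+\omega_k}F(u_1^{\omega_1},\dots,u_k^{\omega_k}).
\end{equation}
The right side is nonnegative, since its average over $u_k^0,u_k^1$ is a squared
modulus. The following two facts are standard~\cite{BNS,CT,Raz,VW}, and we include
their proofs.

\begin{lemma}\label{box}
Let $F:X^k\to\C$.
\begin{enumerate}
\item[(1)] We have $\corr(F)\leq\|F\|_\square$.
\item[(2)] For a finite set $G$, the function
$(u_1,\dots,u_k)\mapsto\prod_{t\in G}F(u_{1,t},\dots,u_{k,t})$ on $(X^G)^k$ has box norm
$\|F\|_\square^{|G|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k=1$ both sides equal $|\E F|$. For $k\geq 2$ and $v,v'\in X$, define
$F_{v,v'}=F(\cdot,v)\overline{F(\cdot,v')}$ on $X^{k-1}$. The Cauchy--Schwarz inequality
in $u_1,\dots,u_{k-1}$ removes $g_k$, and expanding the square gives
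\[
|\E\,Fg_1\cdots g_k|^2\leq\E_{u_1,\dots,u_{k-1}}\bigl|\E_{u_k}Fg_1\cdots g_{k-1}\bigr|^2
\leq\E_{v,v'}\corr(F_{v,v'}).
\]
Raise this to the power $2^{k-1}$. By convexity and induction,
$\corr(F)^{2^k}\leq\E_{v,v'}\|F_{v,v'}\|_\square^{2^{k-1}}=\|F\|_\square^{2^k}$.

(2) The average~\eqref{defbox} factors over $t\in G$.
\end{proof}

\section{Two lemmas on the moduli}\label{secmoduli}

The first lemma supplies the shifts.

\begin{lemma}\label{shift}
Let $m$ be $P$-regular, let $j\geq 1$ be an integer, and put $\theta=m/P^j$. For every
real $t\geq 0$ with $t\theta\in\Z$, there is an integer $h$ with
\[
t\leq h\leq t+P^5\qquad\text{and}\qquad\|h\theta\|\leq P^{-2}.
\]
\end{lemma}

\begin{proof}
Dirichlet's theorem gives coprime integers $p\geq 0$ and $1\leq d\leq P^5$ with
$|d\theta-p|\leq P^{-5}$. We find $h$ among the integers $\lceil t\rceil+i$ with
$0\leq i<d$.

If $p=0$, then $\theta\leq P^{-5}$, and $h=\lceil t\rceil$ works because $t\theta\in\Z$.
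If $d\theta=p$, we take $h$ divisible by $d$. In the remaining case, regularity forces
$d>P^2$. The point $(\lceil t\rceil+i)\theta$ is within $P^{-5}$ of
$\lceil t\rceil\theta+ip/d$, and the latter $d$ points are equally spaced modulo $1$.
Hence some $i$ gives $\|h\theta\|\leq 1/(2d)+P^{-5}\leq P^{-2}$.
\end{proof}

The second lemma shows that exceptional moduli are rare.

\begin{lemma}\label{rare}
Let $M\geq 1$ and $x\geq 2P^2M$. Then
\[
\sum_{\substack{m\leq M\\ m\ P\text{-exceptional}}}\frac1m
\leq\frac4P\cdot\frac{\log x}{\log P}\,(1+\log x).
\]
\end{lemma}

\begin{proof}
If $m\leq M$ satisfies~\eqref{exc}, then $dm/P^j\geq p/2$. Thus $1/m\leq 2d/(pP^j)$ and
$pP^j\leq x$. Moreover, $dm-pP^j$ is a \emph{nonzero} integer of absolute value at most
$P^{j-5}$, so each triple $(j,p,d)$ accounts for at most $2P^{j-5}$ values of $m$. The
sum is therefore at most
\[
\sum_{1\leq j\leq\log x/\log P}\ \sum_{1\leq p\leq x}\ \sum_{1\leq d\leq P^2}
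\frac{4d}{pP^5},
\]
and $\sum_{d\leq P^2}d\leq P^4$.
\end{proof}

\section{Proof of Theorem~\ref{sumset}}\label{secsumset}

Let $V$ be the power of $q$ with $k\leq V<qk$.

\subsection{The saving from one carry}

\begin{lemma}\label{onecarry}
There is an integer $0\leq n_0\leq qV-k$ such that the function
$\varphi(\sigma_1,\dots,\sigma_k)=f(n_0+\sigma_1+\dots+\sigma_k)$ on $\{0,1\}^k$
satisfies $\|\varphi\|_\square\leq 1-2\beta^2/4^k$.
\end{lemma}

\begin{proof}
Put $\Delta(n)=\sum_{i=0}^k(-1)^i\binom ki s_q(n+i)$. For $0\leq i<k$ we have
$0\leq V-k+i<V$, and so
\[
s_q(qV-k+i)=s_q\bigl((q-1)V+(V-k+i)\bigr)=q-1+s_q(V-k+i).
\]
For $i=k$ we have $s_q(qV)=s_q(V)$ instead. It follows that
$\Delta(qV-k)-\Delta(V-k)=\pm(q-1)$. Hence some $n_0\in\{V-k,\,qV-k\}$ has
$\|\alpha\Delta(n_0)\|\geq\beta/2$, and then $|\sin(\pi\alpha\Delta(n_0))|\geq\beta$.

Now evaluate~\eqref{defbox} for $\varphi$. If $u_j^0=u_j^1$ for some $j$, the factors
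cancel in pairs and the product is $1$. The other pairs $(\uu^0,\uu^1)$ form a
proportion $2^{-k}$ of all pairs. For them the product is $\e(\pm\alpha\Delta(n_0))$,
and the two signs are equally frequent. Thus
\[
\|\varphi\|_\square^{2^k}=1-2^{-k}+2^{-k}\cos(2\pi\alpha\Delta(n_0))
\leq 1-2^{1-k}\beta^2.
\]
The lemma follows from $(1-t)^{1/2^k}\leq 1-t/2^k$, valid for $0\leq t\leq 1$.
\end{proof}

\subsection{Multiplying the savings}

Put $B=q^3V$, define the integer $T\geq 0$ by $B^T\leq P<B^{T+1}$, and let
\[
U=\Bigl\{\sum_{0\leq t<T}q\sigma_tB^t\ :\ \sigma_t\in\{0,1\}\Bigr\}
\subset\{0,\dots,P-1\}.
\]
We identify $u_j\in U$ with its string of bits $(\sigma_{j,t})_{0\leq t<T}$, and we set
$w_t=\sigma_{1,t}+\dots+\sigma_{k,t}$. Since $qk<B$, the base-$B$ digits of
$u_1+\dots+u_k$ are the numbers $qw_t$.

For $Y\geq 0$, let $G(Y)$ be the set of positions $0\leq t<T$ at which the base-$B$
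digit of $Y$ equals $qn_0$. We claim that
\begin{equation}\label{product}
\corr(F_Y)\leq\|\varphi\|_\square^{|G(Y)|}.
\end{equation}
Write $G=G(Y)$ and fix all the bits $\sigma_{j,t}$ with $t\notin G$. First add
$\sum_{t\notin G}qw_tB^t$ to $Y$ in base $B$. The digit at a position $t\in G$ becomes
$qn_0+\kappa_t$, where the incoming carry $\kappa_t\in\{0,1\}$ is determined by $Y$ and
the fixed bits. Next add $\sum_{t\in G}qw_tB^t$. The digit at $t\in G$ becomes
\[
q(n_0+w_t)+\kappa_t\leq q^2V+1<B,
\]
so no other digit changes. The base-$q$ digit sum of this digit is
$s_q(n_0+w_t)+\kappa_t$. As a function of the remaining bits, $F_Y$ is therefore a
constant of modulus $1$ times
\[
\prod_{t\in G}\varphi(\sigma_{1,t},\dots,\sigma_{k,t}).
\]
Each $g_j$ in the definition of $\corr(F_Y)$ is still independent of
$(\sigma_{j,t})_{t\in G}$. By Lemma~\ref{box}, the average of $F_Yg_1\cdots g_k$ over
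the remaining bits has modulus at most $\|\varphi\|_\square^{|G|}$. Averaging over the
fixed bits proves~\eqref{product}.

When $Y$ runs through $B^T$ consecutive integers, its lowest $T$ digits take every
combination of values once. Put $\tau=2\beta^2/(4^kB)\leq 1/2$. By~\eqref{product} and
Lemma~\ref{onecarry}, the mean of $\corr(F_Y)$ over such a run is at most
\[
\Bigl(\frac{B-1+\|\varphi\|_\square}{B}\Bigr)^T\leq(1-\tau)^T\leq 2(1-\tau)^{T+1}
\leq 2P^{-\tau/\log B}\leq 2P^{-c_k}.
\]
The last step uses $B\leq q^4k$ and $\log B\leq 2q+k-1\leq 2qk$. Finally, split $I$ into
runs of length $B^T$ and fewer than $P$ further integers, for which we use
$\corr(F_Y)\leq 1$. \qed

\section{Proof of Theorem~\ref{pointwise}}\label{secpointwise}

Let $S=\sum_{0\leq n<N}f(nm+r)$ and $\theta=m/P^k$. The choice of $k$ gives $k\geq 6$
and $P^{-7}<\theta\leq P^{-6}$. The leading part and the $k$ lowest base-$P$ digits of
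$nm+r$ are
\[
Y(n)=\Bigl\lfloor\frac{nm+r}{P^k}\Bigr\rfloor,\qquad
d_j(n)=\Bigl\lfloor\frac{nm+r}{P^{j-1}}\Bigr\rfloor\bmod P\quad(1\leq j\leq k).
\]
Since $P$ is a power of $q$,
\begin{equation}\label{split}
f(nm+r)=f(Y(n))\prod_{j=1}^kf(d_j(n)).
\end{equation}

\subsection{Step 1: Shifting}

Take $U$ from Theorem~\ref{sumset}. For $1\leq j\leq k$ and $u\in U$, apply
Lemma~\ref{shift} with $t=uP^k/m$. This is allowed because $tm/P^j=uP^{k-j}$ is an
integer. We obtain an integer $h_j(u)$ with
\begin{equation}\label{shifts}
0\leq h_j(u)\leq P^8,\qquad |h_j(u)\theta-u|\leq\frac1P,\qquad
\Bigl\|\frac{h_j(u)m}{P^j}\Bigr\|\leq\frac1{P^2}.
\end{equation}
Fix $\uu\in U^k$, and put
\[
H=h_1(u_1)+\dots+h_k(u_k),\qquad H_j=H-h_j(u_j).
\]

By~\eqref{shifts}, $H\theta$ is within $k/P$ of $u_1+\dots+u_k$. So Lemma~\ref{carry}
gives
\[
Y(n+H)=Y(n)+u_1+\dots+u_k
\]
for all $0\leq n<N$ with at most $k(N/P+P^8)$ exceptions.

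Again by~\eqref{shifts}, $h_j(u_j)m/P^{j-1}$ is within $1/P$ of a multiple of $P$. We
apply Lemma~\ref{carry} with slope $m/P^{j-1}$ and shift $h_j(u_j)$, on the interval
$\{H_j,\dots,H_j+N-1\}$. For each $j$ it gives
\[
d_j(n+H)=d_j(n+H_j)
\]
for all $0\leq n<N$ with at most $N/P+P^8$ exceptions.

Replacing $n$ by $n+H$ changes $S$ by at most $2H\leq 2kP^8$. Each of the at most
$2k(N/P+P^8)$ exceptional values of $n$ costs at most $2$. Hence, by~\eqref{split},
\begin{equation}\label{shifted}
\Bigl|S-\sum_{0\leq n<N}F_{Y(n)}(\uu)\prod_{j=1}^kf\bigl(d_j(n+H_j)\bigr)\Bigr|
\leq\frac{4kN}{P}+6kP^8.
\end{equation}

\subsection{Step 2: Averaging over the shifts}

The number $H_j$ does not depend on $u_j$. For fixed $n$, the $j$th factor of the
product in~\eqref{shifted} is thus an admissible function $g_j$ in the definition of
$\corr$. Averaging over $\uu\in U^k$, we get
\[
|S|\leq\sum_{0\leq n<N}\corr(F_{Y(n)})+\frac{4kN}{P}+6kP^8.
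\]
The values $Y(n)$, $0\leq n<N$, lie in an interval of at most $N\theta+2$ integers, and
each is taken at most $1/\theta+1\leq 2/\theta$ times. Theorem~\ref{sumset} and the
bound $1/\theta<P^7$ give
\[
\sum_{0\leq n<N}\corr(F_{Y(n)})\leq\frac2\theta\Bigl(2(N\theta+2)P^{-c_k}+P\Bigr)
\leq 4NP^{-c_k}+6P^8.
\]
Since $c_k\leq 1$ and $k\geq 6$, we conclude that $|S|\leq 7k(NP^{-c_k}+P^8)$. \qed

\section{Proof of Theorem~\ref{main}}\label{secmain}

Put $M=x^{1-\varepsilon}$. Since $1+\log x\leq x^\eta/\eta$, it is enough to show that
\begin{equation}\label{goal}
\sum_{m\leq M}E(m)\ll\varepsilon^{-1}x^{1-2\eta}(1+\log x).
\end{equation}
For $t\geq 1$ we have $t^3\leq\exp(3(t-1))\leq 2^{5(t-1)}$. Taking $t=1/\varepsilon$, we
record that
\begin{equation}\label{etabound}
2\eta\leq\frac{\varepsilon^3}{16\cdot 2^{20/\varepsilon}b^2q^5}.
\end{equation}

Let $m\leq M$, $0\leq y<z$ and $z-y\leq x$. The integers of $[y,z)$ in a given class
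modulo $m$ can be written as $nm+r$ with $0\leq n<N$, where $r\geq 0$ and
$|N-(z-y)/m|\leq 1$. The number of those with digit sum congruent to $a$ modulo $b$ is
\[
\frac1b\sum_{\ell=0}^{b-1}\e\Bigl(-\frac{\ell a}b\Bigr)
\sum_{0\leq n<N}\e\Bigl(\frac\ell b\,s_q(nm+r)\Bigr).
\]
The term $\ell=0$ equals $N/b$. Therefore
\begin{equation}\label{reduction}
E(m)\leq 1+\max_{0<\ell<b}\ \max_{N\leq 2x/m}\ \sup_{r\geq 0}\
\Bigl|\sum_{0\leq n<N}\e\Bigl(\frac\ell b\,s_q(nm+r)\Bigr)\Bigr|.
\end{equation}
In particular $E(m)\leq 3x/m$. If $x<q^{90/\varepsilon}$, then $x^{2\eta}\leq 2$
by~\eqref{etabound}, and this trivial bound already gives~\eqref{goal}.

Suppose now that $x\geq q^{90/\varepsilon}$. Then there is a power $P$ of $q$ with
\[
x^{\varepsilon/10}\leq P\leq x^{\varepsilon/9}.
\]
It satisfies $MP^9\leq x$ and $1/P\leq x^{-2\eta}$.

\medskip
\noindent\emph{Exceptional moduli.} By the trivial bound and Lemma~\ref{rare}, the
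$P$-exceptional $m\leq M$ contribute at most
\[
3x\cdot\frac4P\cdot\frac{10}\varepsilon\,(1+\log x)
\ll\varepsilon^{-1}x^{1-2\eta}(1+\log x).
\]

\noindent\emph{Regular moduli.} For the other $m\leq M$ we use Theorem~\ref{pointwise}
with $\alpha=\ell/b$. As $(b,q-1)=1$ and $0<\ell<b$, we have $\beta\geq 1/b$. Moreover,
\[
k<7+\frac{\log m}{\log P}\leq\frac{10}\varepsilon-3.
\]
Together with~\eqref{etabound}, this gives
\[
\frac{\varepsilon c_k}{10}\geq
\frac{64\,\varepsilon^3}{1000\cdot 2^{20/\varepsilon}b^2q^5}\geq 2\eta,
\]
so that $P^{-c_k}\leq x^{-2\eta}$. By~\eqref{reduction}, the $P$-regular $m\leq M$
contribute
\[
\ll\frac1\varepsilon\sum_{m\leq M}\Bigl(\frac{x^{1-2\eta}}m+P^8\Bigr)
\leq\frac1\varepsilon\Bigl(x^{1-2\eta}(1+\log x)+\frac xP\Bigr).
\]
This proves~\eqref{goal}, and with it Theorem~\ref{main}. \qed

\section*{Annexe}
\appendix

\section{Comparison of the exponents}\label{annexe}

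In Theorem~\ref{Toumi}, the fraction in front of the exponential is less than $1$, and
$A>5b\log q/\varepsilon$. Since $q^{b-1}\geq\max(b,q)$, we obtain, for all
$0<\varepsilon<1$,
\[
\frac1{\eta_{\mathrm T}}>q^{25b/\varepsilon^2}\geq q^{25/\varepsilon}\,q^{25(b-1)}
\geq 2^{25/\varepsilon}\,b^2q^5=\frac1\eta.
\]
For example, if $q=b=2$ and $\varepsilon=0.01$, then $\log\eta\approx-1738$, while the
table in~\cite{Tou} gives $\log\eta_{\mathrm T}\approx-176\,867$.

\end{document}
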